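\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Spatial mixing for graphs with bounded connective constant\\
via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard core model samples an independent set $I$ of a graph with
probability proportional to $\lambda^{|I|}$. Sinclair, Srivastava and
Yin proved that on graphs of connective constant $\Delta$ the model has
strong spatial mixing, and its partition function has an FPTAS,
whenever $\lambda<\lambda_c(\Delta+1)$, where
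$\lambda_c(d)=d^d/(d-1)^{d+1}$. We give a short, self-contained proof.
If each occupation ratio $R$ is replaced by $(\log(1+R))^{1/q}$, then
the value at a vertex is a fixed function of the $\ell_q$ norm of the
values at its children, however many there are. The triangle inequality
thus reduces correlation decay to a bound on one scalar derivative. For
$q=2$ that bound follows from $e^x\ge 1+x$.

With another choice of $q$, one tangent line to a concave function gives
the optimal range $\lambda<\lambda_c(\Delta)$ of Sinclair, Srivastava,
\v{S}tefankovi\v{c} and Yin.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $G$ be a finite graph and let $\lambda>0$. The \emph{hard core
model} with \emph{vertex activity} $\lambda$ gives each independent set
$I$ of $G$ the probability $\lambda^{|I|}/Z(G)$, where
$Z(G)=\sum_I\lambda^{|I|}$ is the \emph{partition function}. Two basic
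questions are whether correlations decay exponentially with distance
under arbitrary conditioning (\emph{strong spatial mixing}), and whether
$Z(G)$ can be approximated deterministically within a factor
$1\pm\epsilon$ in time polynomial in the size of $G$ and $1/\epsilon$
(an \emph{FPTAS}).

Weitz~\cite{Weitz} answered both questions positively for graphs of
maximum degree $d+1$ when $\lambda$ is less than
\[
  \lambda_c(d):=\frac{d^d}{(d-1)^{d+1}},
\]
the uniqueness threshold of the $d$-ary tree. Sinclair, Srivastava and
Yin~\cite{SSY} showed that the degree bound can be traded for a bound on
the \emph{connective constant}, the growth rate of the number of
self-avoiding walks. This parameter stays bounded on sparse random
graphs, whose maximum degree does not.

\subsection{Contributions}
The contribution of this paper is a simpler proof of the main theorem
of~\cite{SSY}, which reads as follows. Definitions are in
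Section~\ref{sec:prelim}.

\begin{theorem}[\cite{SSY}]\label{thm:main}
Let $\mathcal F$ be a family of finite or locally finite infinite graphs
with connective constant at most $\Delta$, and let
$0<\lambda<\lambda_c(\Delta+1)$.
\begin{enumerate}
\item The hard core model with activity $\lambda$ has strong spatial
  mixing on $\mathcal F$.
\item If the graphs in $\mathcal F$ are finite, its partition function
  has an FPTAS on $\mathcal F$.
\end{enumerate}
\end{theorem}

Exchanging one scalar inequality for another gives the sharp form of the
theorem, which is due to Sinclair, Srivastava, \v{S}tefankovi\v{c} and
Yin.

\begin{theorem}[\cite{SSSY}]\label{thm:optimal}
Both conclusions of Theorem~\ref{thm:main} hold for all
$0<\lambda<\lambda_c(\Delta)$.
\end{theorem}

The theorems of~\cite{SSY} on bounded degree graphs and on
$\mathcal G(n,d/n)$ follow as well (Section~\ref{sec:cor}).

We now explain where the saving comes from. The proofs
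in~\cite{SSY,SSSY} start from the recurrence
$R=\lambda\prod_{i=1}^d(1+R_i)^{-1}$ for occupation ratios, and measure
errors in the \emph{message} $\sinh^{-1}\sqrt R$. They apply the
multivariate mean value theorem and H\"older's inequality. They then
show that the worst input is symmetric, locate the worst symmetric input
through an implicit equation, and finally control the resulting
implicitly defined function over all arities $d$.

We use instead the message $m=(\log(1+R))^{1/q}$, whose exponent matches
the norm in which errors are measured. The recurrence becomes
\[
  m=g\bigl(\|(m_1,\dots,m_d)\|_q\bigr),\qquad
  g(r)=\bigl(\log(1+\lambda e^{-r^q})\bigr)^{1/q}.
\]
A norm is $1$-Lipschitz with respect to itself, so it remains only to
bound $|g'|$. Since $g$ is explicit and does not depend on $d$, there is
no symmetrization, no implicit equation and no optimization over
arities. The proof of Theorem~\ref{thm:main} rests on
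Lemmas~\ref{lem:decay} and~\ref{lem:two}, and uses no result from the
literature.

\subsection{Related work}
The vertex deletion recurrence of Section~\ref{sec:rec} is the one
behind the self-avoiding walk trees of Scott and Sokal~\cite{SS} and
Weitz~\cite{Weitz}, and the algorithm that truncates it is Weitz's. The
idea of summing $q$th powers of errors, so that the number of walks
appears, comes from~\cite{SSY}, where $q=2$. Adapting $q$ to $\lambda$
is the idea of~\cite{SSSY}, and the exponent in Lemma~\ref{lem:optimal}
is theirs. Here it arises from the slope of a tangent.

The closest precedent for our message is in the work of Michelen and
Perkins~\cite{MP} on repulsive point processes. They take square roots
of densities in a continuum recurrence and apply the Cauchy--Schwarz
inequality, proving uniqueness for activities below $e/\Delta_\phi$,
where $\Delta_\phi$ is a weighted connective constant. Our message for
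$q=2$ is a discrete counterpart of theirs. The coordinate $\log(1+R)$ is
also familiar: it appears in the Jensen step of~\cite{SSY} and inside
the change of variables of Peters and Regts~\cite{PR}. We are not aware
of an earlier use of its $q$th root to factor the recurrence through a
norm.

More recently, variants of the connective constant have been used by
Efthymiou~\cite{Eft} to bound the mixing time of Glauber dynamics, and
by Chen, Shao and Shi~\cite{CSS} to prove zero-freeness. The latter
paper takes its one-step contraction estimate from~\cite{SSSY}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\lambda>0$ is fixed, logarithms are natural, and
$L:=\log(1+\lambda)$. The function $\lambda_c$ is a continuous
decreasing bijection from $(1,\infty)$ to $(0,\infty)$; its logarithmic
derivative is $\log\frac{d}{d-1}-\frac{2}{d-1}<0$. We set
$\lambda_c(d)=\infty$ for $d\le1$.

\subsection{The hard core recurrence}\label{sec:rec}
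For a vertex $v$ of a finite graph $G$, let $p_v$ be the probability
that $v$ is occupied, and let $R_v=p_v/(1-p_v)$ be its \emph{occupation
ratio}. Put
\[
  y(G,v):=\log\frac{Z(G)}{Z(G-v)}=-\log(1-p_v)=\log(1+R_v).
\]
Fix an order on the vertices, to be inherited by all subgraphs. Let
$u_1<\dots<u_d$ be the neighbors of $v$, and let
$G_i=G-\{v,u_1,\dots,u_{i-1}\}$ for $1\le i\le d+1$. Splitting on
whether $v$ is occupied gives $Z(G)=Z(G_1)+\lambda Z(G_{d+1})$, and
$\sum_{i=1}^d y(G_i,u_i)$ telescopes to $\log(Z(G_1)/Z(G_{d+1}))$. Hence
\begin{equation}\label{eq:rec}
  y(G,v)=h\Bigl(\sum_{i=1}^d y(G_i,u_i)\Bigr),
  \qquad\text{where } h(s):=\log(1+\lambda e^{-s}).
\end{equation}
The truncation of this recurrence at depth $\ell$ is defined by
\begin{equation}\label{eq:trunc}
  y_0(G,v):=0,\qquad
  y_\ell(G,v):=h\Bigl(\sum_{i=1}^d y_{\ell-1}(G_i,u_i)\Bigr).
\end{equation}
Empty sums are zero. Both $y$ and $y_\ell$ take values in $[0,L]$. The
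value $y_\ell(G,v)$ depends only on the ball of radius $\ell$ around
$v$, so it is also defined when $G$ is infinite and locally finite.

\subsection{Self-avoiding walks and the connective constant}
Let $N_G(v,\ell)$ count the self-avoiding walks in $G$ that start at $v$
and have $\ell$ edges; thus $N_G(v,0)=1$. Deleting vertices cannot
increase this count. Prepending $v$ to a self-avoiding walk from $u_i$
in $G_i$ gives one in $G$, so
\begin{equation}\label{eq:walks}
  \sum_{i=1}^d N_{G_i}(u_i,\ell-1)\le N_G(v,\ell).
\end{equation}

\begin{definition}[Connective constant~\cite{SSY}]\label{def:cc}
An infinite, locally finite graph $G$ has connective constant at most
$\Delta$ if $\limsup_{\ell}N_G(v,\ell)^{1/\ell}\le\Delta$ for every $v$.
A family of finite graphs has connective constant at most $\Delta$ if,
for some constants $a$ and $c$, each $n$-vertex member $G$ satisfies
$\sum_{i=1}^{\ell}N_G(v,i)\le c\Delta^\ell$ for all $v$ and all
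$\ell\ge a\log n$.
\end{definition}

\subsection{Strong spatial mixing}
A \emph{boundary condition} $\sigma$ fixes some vertices to be occupied
or unoccupied, the occupied ones forming an independent set. Let
$G_\sigma$ be obtained from $G$ by deleting the fixed vertices and the
neighbors of the occupied ones. Conditioning on $\sigma$ leaves the hard
core model on $G_\sigma$. For an unfixed vertex $v$, the conditional
ratio $R_v(\sigma,G)$ is therefore the occupation ratio of $v$ in
$G_\sigma$, or $0$ if $v$ has been deleted.

If $G_\sigma$ is infinite, we allow this ratio to be taken in any
\emph{Gibbs measure} on $G_\sigma$. This is a distribution on
independent sets in which, given the configuration outside a finite set
$B$, the configuration in $B$ follows the hard core model on those
vertices of $B$ that have no occupied neighbor outside $B$.

\begin{definition}[Strong spatial mixing]
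The model has strong spatial mixing on $\mathcal F$ if there are
constants $C$ and $\gamma<1$ such that
\[
  |R_v(\sigma,G)-R_v(\tau,G)|\le C\gamma^\ell
\]
whenever $G\in\mathcal F$, the vertex $v$ is unfixed, $\ell\ge\ell_0$,
and $\sigma,\tau$ differ only at distance at least $\ell$ from $v$. Here
$\ell_0=O(\log n)$ if $G$ has $n$ vertices, and $\ell_0$ may depend on
$G$ and $v$ if $G$ is infinite.
\end{definition}

\begin{remark}
In~\cite{SSY} the bound is written as $\exp(-\Omega(\ell))$, and it is
proved for the range of $\ell$ just stated. Some threshold $\ell_0$ is
forced by Definition~\ref{def:cc}, under which the family of all finite
trees has connective constant at most $\Delta$ for every $\Delta>1$
(cf.~\cite{CSS}). The estimate~\eqref{eq:ssm} below holds for every
$\ell\ge2$, so no threshold is needed when
$N_G(v,\ell)\le c\Delta^\ell$ for all $v$ and $\ell$.
\end{remark}

\section{Messages and norms}
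For $s\ge0$ put
\[
  p(s):=-h'(s)=\frac{\lambda}{\lambda+e^s},
  \qquad\text{so that}\qquad h(s)=-\log(1-p(s)).
\]
The following lemma reduces correlation decay to an inequality in the
single variable $s$.

\begin{lemma}\label{lem:decay}
Suppose that $q>1$ and $D>0$ satisfy
\begin{equation}\label{eq:scalar}
  p(s)^q\Bigl(\frac{s}{h(s)}\Bigr)^{q-1}\le\frac1D
  \qquad\text{for all } s>0.
\end{equation}
Then for every finite graph $G$, every vertex $v$ and every $\ell\ge0$,
\[
  |y(G,v)-y_\ell(G,v)|\le qL\bigl(D^{-\ell}N_G(v,\ell)\bigr)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $g(r)=h(r^q)^{1/q}$ for $r\ge0$. With $s=r^q$, the chain rule gives
$g'(r)=-p(s)(s/h(s))^{1-1/q}$. So~\eqref{eq:scalar} says that $g$ is
$D^{-1/q}$-Lipschitz.

Define the messages $m=y^{1/q}$ and $m_\ell=y_\ell^{1/q}$. We show by
induction on $\ell$ that, for all $G$ and $v$,
\begin{equation}\label{eq:ind}
  |m(G,v)-m_\ell(G,v)|^q\le LD^{-\ell}N_G(v,\ell).
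\end{equation}
For $\ell=0$ this is the bound $y\le L$. For $\ell\ge1$, let $x$ and $z$
be the vectors with entries $x_i=m(G_i,u_i)$ and
$z_i=m_{\ell-1}(G_i,u_i)$. Equations~\eqref{eq:rec} and~\eqref{eq:trunc}
read $m(G,v)=g(\|x\|_q)$ and $m_\ell(G,v)=g(\|z\|_q)$. By the triangle
inequality,
\[
  |m(G,v)-m_\ell(G,v)|^q
  \le\frac1D\bigl|\|x\|_q-\|z\|_q\bigr|^q
  \le\frac1D\sum_{i=1}^d|x_i-z_i|^q.
\]
The induction hypothesis and~\eqref{eq:walks} now give~\eqref{eq:ind}.
The lemma follows because $t\mapsto t^q$ is $qL^{1-1/q}$-Lipschitz on
$[0,L^{1/q}]$.
\end{proof}

\section{A special exponent}
For Theorem~\ref{thm:main} the Euclidean norm suffices.

\begin{lemma}\label{lem:two}
If $D>0$ and $\lambda\le\lambda_c(D+1)$, then~\eqref{eq:scalar} holds
with $q=2$.
\end{lemma}

\begin{proof}
We have $\lambda D\le(1+1/D)^{D+1}\le e^{1+1/D}$. Since $x\le e^{x-1}$
for all real $x$,
\[
  \lambda D\,(s-1/D)\le\lambda D\,e^{s-1/D-1}\le e^s.
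\]
This rearranges to $s\,p(s)\le1/D$. Finally $h=-\log(1-p)\ge p$, so
$p^2s/h\le sp\le1/D$.
\end{proof}

What remains is the standard passage from truncation error to spatial
mixing and counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $D>\Delta$ with $\lambda\le\lambda_c(D+1)$, and let $q=2$. By
Lemma~\ref{lem:two}, condition~\eqref{eq:scalar} holds. From here on we
use only that it holds for some $q>1$ and some $D>\Delta$.

\emph{Spatial mixing.} Suppose that $\sigma$ and $\tau$ differ only at
distance at least $\ell\ge2$ from $v$, and put $k=\ell-2$. All distances
are measured in $G$. The graphs $G_\sigma$ and $G_\tau$ contain the same
vertices within distance $k$ of $v$. If neither contains $v$, both
ratios are $0$. Otherwise $y_k(G_\sigma,v)=y_k(G_\tau,v)$; call this
value $y^*$. We claim that under either boundary condition,
$-\log(1-p_v)$ lies in the interval
\[
  J=[0,L]\cap[y^*-\delta,\,y^*+\delta],\qquad
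  \delta=qL\bigl(D^{-k}N_G(v,k)\bigr)^{1/q}.
\]
For finite $G$ this is Lemma~\ref{lem:decay}, applied to $G_\sigma$ and
$G_\tau$. For infinite $G$, condition further on the configuration
outside the ball of radius $k+1$ around $v$. This leaves a finite graph
and deletes no further vertex within distance $k$ of $v$. By
Lemma~\ref{lem:decay}, each conditional occupation probability lies in
the interval $\{1-e^{-y}:y\in J\}$. So does their average $p_v$, which
proves the claim.

Since $R=e^y-1$ is a $(1+\lambda)$-Lipschitz function of $y\in[0,L]$, we
obtain
\begin{equation}\label{eq:ssm}
  |R_v(\sigma,G)-R_v(\tau,G)|
  \le 2qL(1+\lambda)\bigl(D^{-k}N_G(v,k)\bigr)^{1/q}.
\end{equation}
Fix $\Delta'\in(\Delta,D)$. In the finite case $N_G(v,k)\le c\Delta^k$
for $k\ge a\log n$, and in the infinite case $N_G(v,k)\le(\Delta')^k$
for all large $k$. Thus~\eqref{eq:ssm} gives strong spatial mixing with
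$\gamma=(\Delta'/D)^{1/q}$.

\emph{The algorithm.} Let $G\in\mathcal F$ have vertices
$v_1,\dots,v_n$, and let $H_j$ be the subgraph induced by
$v_1,\dots,v_j$. Then $\log Z(G)=\sum_j y(H_j,v_j)$. Given
$\epsilon\in(0,1)$, output
\[
  \widehat Z=\prod_{j=1}^n e^{y_\ell(H_j,v_j)}.
\]
For $\ell\ge a\log n$, Lemma~\ref{lem:decay} gives
$|\log\widehat Z-\log Z(G)|\le nqL\,c^{1/q}(\Delta/D)^{\ell/q}$. A depth
$\ell=O(\log(2n/\epsilon))$ makes this at most $\epsilon/2$, and then
$\widehat Z$ is within a factor $1\pm\epsilon$ of $Z(G)$.

The recursive calls made in evaluating $y_\ell(H_j,v_j)$ correspond to
distinct self-avoiding walks from $v_j$ of length at most $\ell$. There
are at most $1+c\Delta^\ell$ of them, which is polynomial in $n$ and
$1/\epsilon$. No logarithms need be computed, because
$e^{y_\ell(G,v)}=1+\lambda/\prod_i e^{y_{\ell-1}(G_i,u_i)}$. For
rational $\lambda$ these numbers are rationals whose bit length is at
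most linear in the number of calls.
\end{proof}

\section{More results}

\subsection{The optimal threshold}
Lemma~\ref{lem:decay} also reaches the threshold $\lambda_c(\Delta)$.
The reason is that $\log(s/h)$ is a concave function of $\log p$, and
condition~\eqref{eq:scalar} asks for this function to lie below a line.

\begin{lemma}\label{lem:optimal}
Let $D>1$ and $\lambda=\lambda_c(D)$. Put
$\theta=\frac{D-1}{2}\log\frac{D}{D-1}\in(0,\frac12)$.
Then~\eqref{eq:scalar} holds with $q=1/(1-\theta)$.
\end{lemma}

\begin{proof}
Take $t=\log p(s)$ as the variable. In terms of $t$, the quantities
$h(s)$ and $s$ are
\[
  Y(t)=-\log(1-e^t)=\sum_{k\ge1}\frac{e^{kt}}{k}
  \qquad\text{and}\qquad
  S(t)=\log\lambda-t-Y(t).
\]
The Cauchy--Schwarz inequality applied to the series gives
$(Y')^2\le YY''$, so $\log Y$ is convex. Also $Y$ is convex, so $S$ is
concave. Therefore $F=\log S-\log Y$ is concave on the interval
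$\{t<0:S(t)>0\}$.

At $t_0=-\log D$, writing $\eta=\log\frac{D}{D-1}$, we have
\[
  Y=\eta,\qquad S=D\eta,\qquad Y'=\frac1{D-1},\qquad S'=-\frac{D}{D-1}.
\]
Thus $F(t_0)=\log D$ and $F'(t_0)=-\frac{2}{(D-1)\eta}=-1/\theta$. Since
$F$ lies below its tangent at $t_0$,
\[
  \log\frac{s}{h(s)}\le\log D-\frac1\theta\log\bigl(Dp(s)\bigr),
  \qquad\text{that is,}\qquad
  p(s)\Bigl(\frac{s}{h(s)}\Bigr)^{\theta}\le D^{\theta-1}.
\]
Raising the last inequality to the power $q$ gives~\eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Define $D>1$ by $\lambda=\lambda_c(D)$. Then $D>\Delta$, and the proof
of Theorem~\ref{thm:main} applies with Lemma~\ref{lem:optimal} in place
of Lemma~\ref{lem:two}.
\end{proof}

\subsection{Bounded degree graphs and random graphs}\label{sec:cor}
As noted in~\cite{SSSY}, Theorem~\ref{thm:optimal} subsumes the other
two theorems in the introduction of~\cite{SSY}. We include the
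deductions for completeness.

\begin{corollary}[{\cite[Theorem 1.3]{SSY}}]
Let $d$ be a positive integer, let $x>0$ solve
$dx=1+\lambda(1+x)^{-d}$, and put $\nu=(dx-1)/(1+x)$. Suppose that
$\nu\Delta<1$. Then both conclusions of Theorem~\ref{thm:main} hold, at
every activity in $(0,\lambda]$, for families with maximum degree at
most $d+1$ and connective constant at most $\Delta$.
\end{corollary}

\begin{proof}
Write $\lambda=\lambda_c(D)$ with $D>1$. Since
$N_G(v,i)\le(d+1)d^{i-1}$ for $i\ge1$, the connective constant is also
at most $\Delta'$ for every $\Delta'>d$. By Theorem~\ref{thm:optimal},
it therefore suffices to show that $D>\min(\Delta,d)$. Suppose not, so
that $\nu<1/D$ and $d\ge D$. The definitions give
$\lambda=\nu(1+x)^{d+1}$ and $\frac1{1+x}=1-\frac{1+\nu}{d+1}$. For
$b>0$, the quantity $(1-b/k)^{-k}$ decreases in $k>b$. Hence
\[
  \lambda
  <\frac1D\Bigl(1-\frac{1+1/D}{d+1}\Bigr)^{-(d+1)}
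  \le\frac1D\Bigl(1-\frac{1+1/D}{D+1}\Bigr)^{-(D+1)}
  =\lambda_c(D),
\]
a contradiction.
\end{proof}

\begin{corollary}[\cite{SSY,SSSY}]
Fix $d>1$, $\beta>0$ and $0<\lambda<\lambda_c(d)$; this includes every
positive $\lambda<e/d$. With probability at least $1-n^{-\beta}$, a
graph drawn from $\mathcal G(n,d/n)$ belongs to a fixed family on which
both conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
We use the first moment argument of~\cite{SSY}. Choose $\Delta>d$ with
$\lambda<\lambda_c(\Delta)$. The expectation of $N_G(v,i)$ is at most
$d^i$. By Markov's inequality and a union bound, the probability that
$\sum_{i=1}^\ell N_G(v,i)>\Delta^\ell$ for some $v$ and some
$\ell\ge a\log n$ is at most
\[
  \frac{nd}{d-1}\sum_{\ell\ge a\log n}(d/\Delta)^\ell .
\]
For a large enough constant $a$, this is at most $n^{-\beta}$ for all
$n\ge2$. Now apply Theorem~\ref{thm:optimal}.
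\end{proof}

\end{document}
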